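\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{{\cal Z}}
\newcommand{\U}{{\cal U}^{(2)}}
\newcommand{\up}{\uparrow}
\newcommand{\down}{\downarrow}
\newcommand{\zs}{{\rm zs}}
\newcommand{\TV}{d_{\rm TV}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{Permutations with a Given Descent Set and the Optimal Finite Form
of the Boundary Theorem for the Graph of Zigzag Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Gnedin and Olshanski identified the boundary of the graph of zigzag diagrams
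with the space of oriented paintboxes, and Tarrago showed that this is also the
Martin boundary. We prove a finite form of both results. A uniform permutation
of $[n]$ with any given descent set, restricted to $[k]$, is within
$O(k^{3/2}/n)$ in total variation of the permutation directed by an explicit
paintbox. The order is optimal for all $3\le k\le n^{2/3}$, even among mixtures
of paintboxes, and uniform approximation is possible exactly when
$k=o(n^{2/3})$.
\end{abstract}

\section{Introduction}

The graph of zigzag diagrams $\Z=\bigcup_{n\ge0}\Z_n$ has a root $\varnothing$
and, at level $n\ge1$, the words of length $n-1$ in the letters $+,-$, pictured
as ribbons of $n$ boxes. The root is joined to the only vertex of $\Z_1$, and
further up $\mu\nearrow\lambda$ means that $\mu$ is $\lambda$ with one letter
erased. The ascents and descents of a permutation $\pi$ of $[n]=\{1,\dots,n\}$
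spell its {\it shape\/} $\zs(\pi)\in\Z_n$. The boundary problem is to find the
nonnegative solutions of
\begin{equation}\label{rec}
p(\mu)=\sum_{\lambda:\,\mu\nearrow\lambda}p(\lambda),\qquad p(\varnothing)=1.
\end{equation}
Through the formula $\prob(\Pi_n=\pi)=p(\zs(\pi))$, these describe the sequences
of random permutations in which every $\Pi_n$ is uniform given its shape and is
obtained from $\Pi_{n+1}$ by deleting $n+1$ from the row.

Examples come from {\it oriented paintboxes}, the pairs $U=(U_\up,U_\down)$ of
disjoint open subsets of $]0,1[$. Take independent uniform points
$\xi_1,\xi_2,\dots$ of $[0,1]$ and list $1,\dots,k$ in the order of the points,
except that integers whose points share a component of $U_\up$ are listed
increasingly, and those whose points share a component of $U_\down$
decreasingly. The resulting permutation has a law of the form
$Q^U_k(\pi)=p_U(\zs(\pi))$. The main theorem of Gnedin and Olshanski
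\cite[Theorem 44]{GO} says that the space $\U$ of paintboxes is the boundary of
$\Z$: every nonnegative solution of (\ref{rec}) is a unique mixture of the
$p_U$. Its proof relies on the classification of spreadable orders by Jacka and
Warren \cite{JW}.

The finite counterpart of $p_U$ is the Martin kernel. Let $\sigma$ be uniform
among the permutations of shape $\lambda\in\Z_n$, and let $P_k^\lambda$ be the
law of the row left after deleting the entries larger than $k$. Then
$P^\lambda_k(\pi)=K(\zs(\pi),\lambda)$, where $K(\mu,\lambda)$ is the number of
paths from $\mu$ to $\lambda$ divided by the number of paths from $\varnothing$
to $\lambda$. Tarrago \cite{T}, confirming \cite[Conjecture 45]{GO}, proved that
$P_k^{\lambda_n}\to Q_k^U$ for each fixed $k$ whenever the rescaled zigzags
$\lambda_n$ approach $U$. See \cite{T2} for related results on the entries of
$\sigma$, and \cite{Saf} for semifinite solutions of (\ref{rec}).

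These theorems leave open how large $k$ may be in comparison with $n$. For
exchangeable sequences of length $n$, Diaconis and Freedman \cite{DF} showed
that $k$ terms are within $O(k^2/n)$ of a mixture of i.i.d.\ sequences, and that
this order is sharp for general alphabets; see also \cite{Stam}. Zhang
\cite{Zh} recently found the same threshold $k\asymp\sqrt n$ for a paintbox
approximation on the graph of rooted trees.

In this paper we show that for $\Z$ the threshold is $n^{2/3}$. We attach to
each $\lambda$ a simple paintbox $\kappa(\lambda)$ and prove, with absolute
constants $c_0,C_0>0$ and for all $3\le k\le n$, that
\begin{multline}\label{summary}
c_0\min\Big(1,\frac{k^{3/2}}n\Big)\le
\max_{\lambda\in\Z_n}\,\inf_{\mathfrak m}\,
\TV\Big(P_k^\lambda,\int Q_k^U\,\mathfrak m(dU)\Big)\\
\le\max_{\lambda\in\Z_n}\TV\big(P_k^\lambda,Q_k^{\kappa(\lambda)}\big)
\le C_0\,\frac{k^{3/2}}n,
\end{multline}
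where $\mathfrak m$ ranges over the probability measures on $\U$. The argument
uses neither \cite{JW} nor \cite{T}, and the theorems of Gnedin--Olshanski and
Tarrago follow on letting $n\to\infty$. The exponent $3/2$ is familiar from the
riffle shuffle \cite{BD}. The choice of $\kappa(\lambda)$ matters: the upper
bound is false for the embedding of zigzags into $\U$ introduced in \cite{GO}.

The paper is arranged as follows. Section 2 defines $\kappa(\lambda)$ and
locates the least entry of $\sigma$. In Section 3 we obtain a bound in Hellinger
distance with the right dependence on $n$ and a crude dependence on $k$. In
Section 4 we use the extreme entries of $\sigma$ to cut the zigzag into
independent pieces, which turns the crude bound into the sharp one
(Theorem \ref{upper}). Section 5 proves the lower bound (Theorem \ref{lower}).
Section 6 returns to the boundary and lists two questions.

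\section{The paintbox of a zigzag}

We write $A\lesssim B$ if $A$ is at most an absolute constant times $B$, and
$(\ell)_r=\ell(\ell-1)\cdots(\ell-r+1)$. For laws on a countable set put
$$
\TV(P,Q)=\tfrac12\sum_\pi|P(\pi)-Q(\pi)|,\qquad
H^2(P,Q)=\sum_\pi\big(\sqrt{P(\pi)}-\sqrt{Q(\pi)}\big)^2 .
$$
Recall that $H$ is a metric and $\TV\le H\le\sqrt2$. Moreover $H^2$ is jointly
convex, is subadditive over products, does not increase under Markov kernels,
and is at most the relative entropy.

Fix $n\ge2$ and $\lambda\in\Z_n$, with boxes numbered $1,\dots,n$. A {\it
filling\/} is a permutation $\sigma$ of shape $\lambda$, the entry in box $u$
being $\sigma(u)$. The {\it runs\/} $\rho_1,\dots,\rho_s$ are the maximal
intervals of boxes on which the fillings are monotone, listed from left to
right. Each has a {\it bottom\/} and a {\it top\/} box. Consecutive runs share
one box, a {\it corner}, which is a {\it peak\/} or a {\it valley}. We call the
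indices $c\in[s]$ {\it colours}.

\begin{definition}\label{kappa}
The {\it owner\/} $o(u)\in[s]$ of a box $u$ is the colour of the run containing
it. For a corner we take the longer of the two runs, and the left one if the
lengths are equal. Let $x_c$ be the number of boxes owned by $c$. The paintbox
$\kappa(\lambda)$ consists of consecutive open intervals of lengths
$x_1/n,\dots,x_s/n$, the $c$th belonging to $U_\up$ if $\rho_c$ increases and to
$U_\down$ otherwise. Empty intervals are dropped, and neighbouring intervals are
never merged.
\end{definition}

For example, the word $++--+++$ has runs $\{1,2,3\}$, $\{3,4,5\}$,
$\{5,6,7,8\}$, and $x=(3,1,4)$. In general $|\rho_c|-2\le x_c\le|\rho_c|$.

A sequence of colours defines a permutation $\Phi(c_1,\dots,c_r)$ of $[r]$: for
$i<j$, the entry $i$ precedes $j$ if and only if $c_i<c_j$, or $c_i=c_j$ and this
run increases. If all the colours but one are fixed, the values of the remaining
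one which yield a given permutation form an interval. For nonnegative weights
$y=(y_c)$ put $y(J)=\sum_{c\in J}y_c$, $|y|=y([s])$, and
$$
M_y(\pi)=\sum_{\Phi(c_1,\dots,c_r)=\pi}y_{c_1}\cdots y_{c_r},
\qquad \pi\in\mathfrak S_r .
$$
Thus $Q_r^{\kappa(\lambda)}(\pi)=M_x(\pi)/n^r$.

For a set $A$ of entries, let $\sigma|_A$ be the row obtained by deleting the
other entries and replacing the remaining ones by their ranks. We need one known
fact.

\begin{lemma}[{\cite[Proposition 40]{GO}}, iterated]\label{spread}
If a random permutation $\sigma$ is uniform given its shape, then so is
$\sigma|_A$, and the law of $\sigma|_A$ depends only on $|A|$.
\end{lemma}

The position of the least entry is also studied in \cite{T}. It has the
following exact description, in the spirit of the hook walk \cite{GNW}.

\begin{lemma}\label{least}
Let $\sigma$ be a uniform filling. Pick a uniform box and then a run containing
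it. At a valley the choice of the run is arbitrary, and at a peak $t$ the left
run is chosen with probability $\prob(\sigma(t-1)>\sigma(t+1))$. The bottom of
the chosen run has the law of $\sigma^{-1}(1)$.
\end{lemma}

\begin{proof}
Deleting an entry from the row erases one letter of $\lambda$, and so shortens
one run. Shortening different runs gives different words. The shortened run
contains the box of the deleted entry, and for a peak $t$ it is the left run
exactly when $\sigma(t-1)>\sigma(t+1)$. If the deleted entry is $1$, its box is
the bottom of the shortened run. By Lemma \ref{spread}, the shortened run has
the same law when we delete instead the entry of an independent uniform box.
\end{proof}

\begin{lemma}\label{share}
Let a peak $t$ lie in two runs, of $a+1$ and $b+1$ boxes. In a uniform filling,
the neighbour of $t$ in the second run has the larger entry of the two
neighbours with probability at most $b/a$.
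\end{lemma}

\begin{proof}
We may assume that $a\ge2$ and that the first run is on the left. As in
\cite{ELR}, realise the filling by independent uniform variables
$X_1,\dots,X_n$ on $[0,1]$, conditioned on the inequalities prescribed by
$\lambda$. Fix all the $X_i$ except those with $t-a<i<t$ or $t<i\le t+b$. Then
$X_{t-1}$ and $X_{t+1}$ are independent. The first is the maximum of $a-1$
uniform points of $[X_{t-a},X_t]$, so it stochastically dominates the maximum of
$a-1$ uniform points of $[0,X_t]$. The second is the maximum of $b$ uniform
points of $[0,X_t]$, conditioned, if $t+b<n$, on their minimum being less than
$X_{t+b+1}$. By Harris's inequality \cite{Harris}, this conditioning on a
decreasing event makes the maximum stochastically smaller. The probability is
therefore at most $b/(a+b-1)\le b/a$.
\end{proof}

\section{A local estimate}

Throughout this section $B$ is an interval of $\ell\ge1$ boxes of $\lambda$. It
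is a zigzag in its own right, but the words run, corner and owner continue to
refer to $\lambda$. We consider only the colours whose runs meet $B$, and set
$$
b_c=|\rho_c\cap B|\ge1,\qquad y_c=\#\{u\in B:\ o(u)=c\}.
$$
Then $|y|=\ell$ and $b_c\le y_c+2$. Also $y_c+y_{c+1}\ge1$ for any two
consecutive such colours, because their common corner lies in $B$. Call $B$ {\it
balanced\/} if $b_{c'}\le7b_c$ whenever a corner in $B$ is owned by $c$ and also
belongs to $\rho_{c'}$. For $\pi\in\mathfrak S_r$ put
$M_B(\pi)=(\ell)_rP^B_r(\pi)$, which is understood as $0$ if $r>\ell$. Our aim
is to compare $M_B$ with $M_y$.

\subsection{Erasing boxes}

Let $(u_j,\zeta_j)$, $j=1,2,\dots$, be independent and uniform in
$B\times[0,1]$. We erase boxes $v_1,v_2,\dots$ one at a time, and call the
maximal intervals of unerased boxes of $B$ {\it pieces}. Step $j$ is as follows.

\begin{itemize}
\item If $u_j$ is already erased, the procedure fails.
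\item Otherwise set $c_j=o(u_j)$, unless $u_j$ is a peak and $\zeta_j<\theta$,
in which case $c_j$ is the colour of the other run through $u_j$. Here $\theta$
is the probability that, in a uniform filling of the piece containing $u_j$, the
neighbour of $u_j$ in that other run has a larger entry than the neighbour in
the owner's run. A neighbour outside the piece counts as having entry $0$.
\item Erase the lowest unerased box $v_j$ of $\rho_{c_j}\cap B$.
\end{itemize}

\begin{lemma}\label{erase}
For $r\le\ell$ the procedure survives $r$ steps with probability
$(\ell)_r/\ell^r$. Given survival, $v_1,\dots,v_r$ are distributed as the boxes
of $1,\dots,r$ in a uniform filling of $B$, and their left-to-right order is
$\Phi(c_1,\dots,c_r)$. If one of these steps meets a peak owned by $c$, with
other run $\rho_{c'}$, then $\theta\le2rb_{c'}/b_c$.
\end{lemma}

\begin{proof}
Step $j$ succeeds with probability $(\ell-j+1)/\ell$ whatever the past, and then
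$u_j$ is uniform among the unerased boxes. In a uniform filling of $B$, the
boxes of $1,\dots,j-1$ occupy a lower portion of each run. Given these boxes,
the remaining entries are distributed among the pieces uniformly at random, and
the pieces are filled independently and uniformly. Hence $j$ lies in a piece
chosen proportionally to its size, at the position of the least entry there.
Lemma \ref{least}, applied to that piece, identifies this law with the law of
$v_j$; for a one-box piece there is nothing to prove. The statement on the order
holds because $v_j\in\rho_{c_j}$, the $v_j$ are distinct, and each run is erased
from below.

The bound on $\theta$ is trivial if $b_c<2r$. Otherwise at least $b_c/2+1$ boxes
of $\rho_c\cap B$ are unerased. Then either $\theta=0$, or Lemma \ref{share}
applies in the piece with $a\ge b_c/2$ and $b\le b_{c'}$.
\end{proof}

\subsection{Pairs of neighbouring colours}

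The procedure departs from independent sampling of owners only when two of the
$u_j$ lie in a common run. To estimate the effect we compare two measures on
pairs of colours:
$$
\nu(c,c')=\min(b_c,b_{c'})\,{\bf 1}(|c-c'|\le2),\qquad
\omega(c,c')=y_cy_{c'} .
$$
The first is like the length of a diagonal, and the second is like an area.

\begin{lemma}\label{area}
Let $I,I'$ be intervals of colours, let $D$ be a set of colours, and let
$R=\{(c,c')\in I\times I':\ c<c'\text{ or }c=c'\in D\}$. Then
$\nu(R)\lesssim1+\sqrt{\omega(R)}$.
\end{lemma}

\begin{proof}
Fix $e\in\{0,1,2\}$ and put $J=\{c:(c,c+e)\in R\}$. If $c\le c'$ both belong to
$J$, then $(c,c'+e)\in R$. Hence
$$
\omega(R)\ge\tfrac12\Big(\sum_{c\in J}\min(y_c,y_{c+e})\Big)^2 .
$$
Next, $J$ is contained in the interval $J'=I\cap(I'-e)$, and $(c,c'+e)\in R$ for
all $c<c'$ in $J'$. Let $c$ range over the first $\lfloor|J'|/2\rfloor$ elements
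of $J'$, and $c'$ over as many last ones. Since consecutive weights add up to at
least $1$, we get $\omega(R)\ge\lfloor|J'|/4\rfloor^2$, so
$|J|\le3+4\sqrt{\omega(R)}$. It remains to sum the inequality
$\nu(c,c+e)\le2+\min(y_c,y_{c+e})$ over $c\in J$ and over $e$.
\end{proof}

\begin{proposition}\label{local}
If $B$ is balanced, then for $r\ge2$
$$
\sum_{\pi\in\mathfrak S_r}\Big(\sqrt{M_B(\pi)}-\sqrt{M_y(\pi)}\Big)^2
\lesssim r^8\ell^{\,r-2}.
$$
For $r=0,1$ the sum is zero.
\end{proposition}

\begin{proof}
The cases $r\le1$ are clear. For $r>\ell$ the sum equals $\ell^r$, which obeys
the bound. Let $2\le r\le\ell$, and put $p=M_B/\ell^r$ and $q=M_y/\ell^r$. By
Lemma \ref{erase},
\begin{align*}
p(\pi)&=\prob\big(\text{survival and }\Phi(c_1,\dots,c_r)=\pi\big),\\
q(\pi)&=\prob\big(\Phi(o(u_1),\dots,o(u_r))=\pi\big).
\end{align*}
We refer to the two permutations appearing here as the {\it outcomes}.

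{\it Step 1: where the outcomes can differ.} Call $j\in[r]$ {\it doubtful\/} if
$u_j$ is a peak and $\zeta_j<2rb_{c'}/b_c$, where $c$ is its owner and $c'$ its
other colour. Let $A_j$ consist of both colours of $u_j$ if $j$ is doubtful, and
of $o(u_j)$ alone otherwise. By Lemma \ref{erase}, $c_j\in A_j$. For $i\ne j$
draw an arrow $i\to j$ if some run $\rho$ contains both $u_i$ and $u_j$, and
either $j$ is doubtful or $u_j$ is among the $r$ lowest boxes of $\rho\cap B$.
This event depends only on $u_i,u_j,\zeta_j$.

A failure at step $j$ means that $u_j=v_i$ for some $i<j$, and this implies
$i\to j$. If $l$ is the head of no arrow, then either $c_l=o(u_l)$, or $u_l$
shares a run with no other $u_i$. In both cases we may replace $c_l$ by $o(u_l)$
without changing $\Phi$. In particular, when there are no arrows the procedure
survives and the outcomes agree.

Let $\cal E$ be the event that there are two arrows with different heads, not of
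the form $i\to j$, $j\to i$. Given $u_i$, at most $2(r+1)\le4r$ values of $u_j$
permit $i\to j$. Two such arrows form no cycle, so we can reveal each tail
before its head. This gives
\begin{equation}\label{two}
\prob({\cal E})\le r^4(4r/\ell)^2 .
\end{equation}
Outside $\cal E$, if there is an arrow $i\to j$, then all heads belong to
$\{i,j\}$. Each outcome is then the value of $\Phi$ at a sequence having some
$c\in A_i$ in place $i$, some $c'\in A_j$ in place $j$, and $o(u_l)$ in every
other place $l$. Let $R_{ij}(\pi)$ be the set of all pairs of colours $(c,c')$
for which this value is $\pi$. It depends only on the $u_l$ with $l\ne i,j$.
Therefore
\begin{equation}\label{diff}
|p(\pi)-q(\pi)|\le\beta(\pi)+\sum_{i\ne j}\E
\sum_{(c,c')\in R_{ij}(\pi)}w(c,c'),
\end{equation}
where $\sum_\pi\beta(\pi)\le2\prob({\cal E})$ and
$w(c,c')=\prob(i\to j,\ c\in A_i,\ c'\in A_j)$.

{\it Step 2: the weight of a pair.} We claim that
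\begin{equation}\label{weight}
\ell^2w(c,c')\lesssim r\,\nu(c,c').
\end{equation}
On the event defining $w$ we have $u_i\in\rho_c$ and $u_j\in\rho_{c'}$, and the
two boxes share a run. So $|c-c'|\le2$.

If $|c-c'|=2$, both boxes are specified corners, and $\ell^2w\le1$.

If $c=c'$, then $u_j$ is a corner of $\rho_c$ or one of the $r$ lowest boxes of
$\rho_c\cap B$. Hence $\ell^2w\le(r+2)b_c$.

If $|c-c'|=1$, one of the boxes is the common corner $t$ of $\rho_c$ and
$\rho_{c'}$. Suppose it is $u_j$; the other case is symmetric, as we shall not
use the direction of the arrow. There are $b_c$ choices for $u_i$. If $c'$ owns
$t$, then $b_c\le7\min(b_c,b_{c'})$ since $B$ is balanced. If $c$ owns $t$, then
$j$ must be doubtful, and the contribution to $\ell^2w$ is at most
$b_c\min(1,2rb_{c'}/b_c)\le2r\min(b_c,b_{c'})$. This proves (\ref{weight}).

{\it Step 3: summation.} Prescribing the order of $i$ and of $j$ relative to the
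other entries confines $c$ and $c'$ to intervals. Prescribing also their mutual
order shows that $R_{ij}(\pi)$, or its transpose, is a set as in Lemma
\ref{area}. Put $f_{ij}(\pi)=\prob(R_{ij}(\pi)\ne\varnothing)$. Two entries can
be inserted into a given row of $r-2$ entries in fewer than $r^2$ ways, and the
$o(u_l)$ are independent with law $y/\ell$. Thus
$$
\sum_\pi f_{ij}(\pi)\le r^2,\qquad \E\,\omega(R_{ij}(\pi))=\ell^2q(\pi).
$$
By Lemma \ref{area} and the Cauchy--Schwarz inequality,
$$
\E\,\nu(R_{ij}(\pi))\lesssim f_{ij}(\pi)+\ell\sqrt{f_{ij}(\pi)q(\pi)}.
$$
Now (\ref{two})--(\ref{weight}) give $|p-q|\le\alpha\sqrt q+\beta'$, where
$$
\alpha\lesssim\frac r\ell\sum_{i\ne j}\sqrt{f_{ij}},\qquad
\sum_\pi\alpha(\pi)^2\lesssim\frac{r^8}{\ell^2},\qquad
\sum_\pi\beta'(\pi)\lesssim\frac{r^6}{\ell^2}.
$$
Put $\delta=|\sqrt p-\sqrt q|$. Since $\sqrt p+\sqrt q\ge\max(\delta,\sqrt q)$,
we have $\delta^2\le\alpha\delta+\beta'$, and so
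$\delta^2\le\alpha^2+2\beta'$. Summing over $\pi$ and multiplying by $\ell^r$
completes the proof.
\end{proof}

\section{Cutting the zigzag}

By Lemma \ref{spread} we may study the entries $k+1,\dots,2k$ instead of
$1,\dots,k$. The $k$ least and the $k$ greatest entries are then free to serve
as cuts. Each resulting piece typically either receives a bounded number of the
entries under study or lies in a single run, and the squared Hellinger errors of
the pieces add up. Until Theorem \ref{upper} we assume $1\le k\le n/10$ and put
$$
z=2k/n,\qquad \varepsilon=z/(1+z).
$$

\subsection{Permutations of random size}

For a weight $M$ on $\bigcup_{r\ge0}\mathfrak S_r$, let $[M]$ be the probability
law proportional to $z^rM(\pi)/r!$, $\pi\in\mathfrak S_r$. Thus $[M_y]$ is the
law of $\Phi$ at a Poisson$(z|y|)$ number of independent colours with law
$y/|y|$. Likewise $[M_B]$ is the law of a uniform filling of $B$ restricted to a
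Binomial$(|B|,\varepsilon)$ number of least entries. The Euclidean inequality
\begin{equation}\label{unit}
\Big\|\frac a{\|a\|}-\frac b{\|b\|}\Big\|\le\frac{2\|a-b\|}{\|b\|}
\end{equation}
shows that
\begin{equation}\label{norm}
H^2([M],[M_y])\le4e^{-z|y|}\sum_{r\ge0}\frac{z^r}{r!}
\sum_{\pi\in\mathfrak S_r}\Big(\sqrt{M(\pi)}-\sqrt{M_y(\pi)}\Big)^2 .
\end{equation}

The {\it concatenation\/} of several such laws is defined as follows. Draw
independent permutations from them, distribute the integers up to the total size
among these permutations uniformly at random, keeping the relative order within
each, and write the rows one after another. The quantity $H^2$ is subadditive
under concatenation. If the colours are split into consecutive groups, then
$[M_y]$ is the concatenation of the laws defined by the restrictions of $y$ to
the groups.

\begin{lemma}\label{piece}
Let $B,\ell,y$ be as in Section 3. If $B$ is balanced, then
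$H^2([M_B],[M_y])\lesssim z^2(1+z\ell)^6$. If $B$ contains no corner, then
$H^2([M_B],[M_y])\le z^2+z^3\ell$.
\end{lemma}

\begin{proof}
By Proposition \ref{local} and (\ref{norm}), in the first case
$H^2\lesssim z^2\,\E(N+2)^6$, where $N$ is Poisson$(z\ell)$. In the second case
both laws live on the monotone permutations of the same direction, so only the
sizes have to be compared. The ratio of the Binomial$(\ell,\varepsilon)$ and
Poisson$(z\ell)$ probabilities at $r$ is
$$
\frac{(\ell)_r}{\ell^r}\,e^{\ell(z-\log(1+z))}
\le\exp\Big(-\frac{r(r-1)}{2\ell}+\frac{\ell z^2}2\Big).
$$
So the relative entropy is at most
$(\ell z^2-(\ell-1)\varepsilon^2)/2\le z^2+z^3\ell$.
\end{proof}

\subsection{The cuts}

Let $\sigma$ be a uniform filling of $\lambda$. Let $S^-$ and $S^+$ be the sets
of boxes with its $k$ least and its $k$ greatest entries, and put
$S=S^-\cup S^+$. From now on the {\it pieces\/} are the maximal intervals of
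$[n]\setminus S$. There are at most $2k+1$ of them. Each run meets at most one
piece, because $S$ removes only a lower and an upper portion of the run. Let
$G_c$ be the number of boxes of $S$ owned by $c$, and write $G_c=G^-_c+G^+_c$
accordingly.

\begin{lemma}\label{cuts}
{\rm(i)} For every set $J$ of colours, $\E\,G(J)^2\lesssim zx(J)+z^2x(J)^2$.

{\rm(ii)} The probability that some piece is not balanced is $\lesssim z^3n$.

{\rm(iii)} $\E\sum_B(1+z|B|)^6\lesssim zn$, where the sum is over the pieces
containing a corner.
\end{lemma}

\begin{proof}
Generate $S^-$ by $k$ steps of the erasing procedure on the whole of $\lambda$,
conditioned on survival, so that each $u_j$ is uniform among the unerased boxes.
The estimates for $S^-$ apply also to $S^+$, since replacing $\sigma$ by
$n+1-\sigma$ changes neither the runs nor the owners.

(i) If $o(v_j)=c$, then $x_c\ge1$, and $u_j$ lies in $\rho_c$ or in an adjacent
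run which is not longer. These runs contain at most $3|\rho_c|\le9x_c$ boxes.
Given the past, $o(v_j)\in J$ therefore has probability at most $10x(J)/n$. So
each of $G^\pm(J)$ is stochastically dominated by a binomial variable with $k$
trials and mean at most $5zx(J)$. This proves (i).

(ii) If $G_c>\max(4,x_c/2)$, then one of $G^\pm_c$ is at least $\max(3,x_c/4)$,
and for it $\binom{G_c^\pm}3\ge(x_c/12)^3$. The binomial domination gives
$\E\binom{G_c^\pm}3\lesssim(zx_c)^3$, so this event has probability
$\lesssim z^3$. There are at most $n$ colours. Suppose the event occurs for none
of them, and let a corner in a piece $B$ be owned by $c$. Then
$b_c\ge\max(1,x_c-G_c)$, whence $|\rho_c|\le x_c+2\le7b_c$. The other run
through the corner is not longer than $\rho_c$, so $B$ is balanced.

(iii) Let $T$ be a fixed interval of boxes containing a corner. Let $T^-$
consist of the valleys in $T$ and of those non-corner boxes of $T$ whose run has
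its bottom in $T$. Define $T^+$ in the same way with peaks and tops. These two
sets cover $T$, and by symmetry we may assume $|T^-|\ge|T|/2$. As long as no box
of $T$ is erased, $u_j\in T^-$ implies $v_j\in T$. Hence
$$
\prob(T\cap S=\varnothing)\le\big(1-|T|/(2n)\big)^k\le e^{-z|T|/4}.
$$
Suppose the piece $B(u)$ of a box $u$ contains a corner and has at least $h$
boxes. Then it contains the $\lceil h/2\rceil$ boxes starting from $u$ in one of
the two directions. It also contains the nearest corner weakly to the left or
weakly to the right of $u$. So one of at most four fixed intervals, each having
a corner and at least $h/2$ boxes, avoids $S$. This has probability at most
$4e^{-zh/8}$. Finally, with all sums restricted to pieces containing a corner,
$$
\sum_B(1+z|B|)^6\lesssim(2k+1)+z\sum_u\big(z|B(u)|\big)^5,
$$
and the expectation of the right-hand side is $\lesssim zn$.
\end{proof}

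The cuts change the weights from $x$ to $x-G$. The next lemma restores them.

\begin{lemma}\label{restore}
$\E\,H^2([M_{x-G}],[M_x])\lesssim z^3n$.
\end{lemma}

\begin{proof}
Split the colours into consecutive groups of two kinds: single colours with
$x_c>1/z$, and groups of total $x$-weight at most $2/z$. A greedy choice gives
$O(zn)$ groups, which do not depend on $\sigma$. By subadditivity we may treat
them separately.

For a group of the first kind we compare two Poisson laws. By Lemma
\ref{cuts}(i),
$$
\E\,H^2\le\E\Big(\sqrt{zx_c}-\sqrt{z(x_c-G_c)}\Big)^2
\le\frac{z\,\E\,G_c^2}{x_c}\lesssim z^2+z^3x_c .
$$

Now restrict $x$ and $G$ to a group of the second kind, of weight
$0<\ell\le2/z$. Fix $r\ge1$. Define $M^{(j)}$ on $\mathfrak S_r$ like $M_x$, but
using the weights $x-G$ in the first $j$ places and $x$ in the others. Once the
colours $c_l$, $l\ne j$, are fixed, the values of $c_j$ fall into at most $r$
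intervals $J$ on which $\Phi$ is constant. We use the inequality
$$
\Big(\sqrt{\textstyle\sum_i w_ia_i}-\sqrt{\textstyle\sum_i w_ia_i'}\Big)^2
\le\sum_iw_i\big(\sqrt{a_i}-\sqrt{a_i'}\big)^2
$$
for nonnegative numbers, together with $0\le x-G\le x$, to obtain
$$
\sum_\pi\Big(\sqrt{M^{(j)}(\pi)}-\sqrt{M^{(j-1)}(\pi)}\Big)^2
\le\sum_{(c_l)_{l\ne j}}\ \prod_{l\ne j}x_{c_l}
\sum_{J:\,x(J)>0}\frac{G(J)^2}{x(J)} .
$$
By Lemma \ref{cuts}(i), the inner sum has expectation
$\lesssim rz+z^2\ell\lesssim rz$. The triangle inequality over $j=1,\dots,r$ and
(\ref{norm}) now give, for this group,
$$
\E\,H^2\lesssim\sum_{r\ge1}\frac{z^r}{r!}\,r^3z\,\ell^{\,r-1}\lesssim z^2 .
$$
Summing over the groups proves the lemma.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{upper}
There is an absolute constant $C_0$ such that for all $n\ge2$,
$\lambda\in\Z_n$ and $1\le k\le n$,
$$
\TV\big(P_k^\lambda,Q_k^{\kappa(\lambda)}\big)\le
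H\big(P_k^\lambda,Q_k^{\kappa(\lambda)}\big)\le C_0\,\frac{k^{3/2}}n .
$$
\end{theorem}

\begin{proof}
For $k>n/10$ the bound follows from $H\le\sqrt2$, so let $k\le n/10$. Take $N$
Binomial$(n-2k,\varepsilon)$ and independent of $\sigma$, and put
$\tau=\sigma|_{\{k+1,\dots,k+N\}}$.

Given $S$, the entries $k+1,\dots,n-k$ are distributed among the pieces
uniformly at random, and the pieces are filled independently and uniformly. The
numbers of entries of $\tau$ in the pieces $B$ are therefore independent
Binomial$(|B|,\varepsilon)$ variables, and the conditional law ${\cal L}_S$ of
$\tau$ is the concatenation of the $[M_B]$. Since each run meets at most one
piece, the concatenation of the corresponding laws $[M_y]$ is $[M_{x-G}]$. By
Lemma \ref{piece} and Lemma \ref{cuts}(ii),(iii),
$$
\E\,H^2({\cal L}_S,[M_{x-G}])\lesssim z^3n+z^2\cdot zn+(2k+1)z^2+z^3n
\lesssim z^3n .
$$
Lemma \ref{restore}, the triangle inequality and convexity show that the
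unconditional law $\cal L$ of $\tau$ satisfies
$$
H^2({\cal L},[M_x])\lesssim z^3n=8k^3/n^2 .
$$

To return to size $k$, restrict each permutation of size at least $k$ to $[k]$,
and discard the smaller ones. By Lemma \ref{spread} this sends $\cal L$ to
$aP_k^\lambda$, where $a=\prob(N\ge k)$. It sends $[M_x]$ to
$bQ_k^{\kappa(\lambda)}$, where $b$ is the probability that a Poisson$(2k)$
variable is at least $k$. Chebyshev's inequality gives
$b\ge1-2k/(k+1)^2\ge1/2$. The operation does not increase the Euclidean distance
between the square roots of the two measures. So (\ref{unit}) yields
$H(P_k^\lambda,Q_k^{\kappa(\lambda)})\le2\sqrt2\,H({\cal L},[M_x])$.
\end{proof}

By convexity, the theorem extends to every finite random permutation for which
the descent set is a sufficient statistic.

\begin{corollary}\label{finite}
Let $\Pi_n$ be a random permutation of $[n]$, $n\ge2$, which is uniform given
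its shape, and let $\mathfrak m_n$ be the law of $\kappa(\zs(\Pi_n))$. For every
set $A$ of $k$ entries, the law of $\Pi_n|_A$ is within $C_0k^{3/2}/n$ of
$\int Q_k^U\,\mathfrak m_n(dU)$ in total variation.
\end{corollary}

\section{Optimality of the rate}

For $k\le2$ every law on $\mathfrak S_k$ is a mixture of paintbox laws. For
larger $k$ there is an obstruction of the kind known for exchangeable sequences
\cite{DF}: two independent, identically distributed signs differ with
probability at most $1/2$, whereas sampling without replacement can make this
probability larger. We shall find about $k$ independent copies of this
obstruction in one permutation.

\begin{theorem}\label{lower}
There is an absolute constant $c_0>0$ with the following property. For all
$3\le k\le n$ there is $\lambda\in\Z_n$ such that, for every probability measure
$\mathfrak m$ on $\U$,
$$
\TV\Big(P_k^\lambda,\int Q_k^U\,\mathfrak m(dU)\Big)\ge
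c_0\min\Big(1,\frac{k^{3/2}}n\Big).
$$
\end{theorem}

\begin{proof}
Divide $2mL\ge n$ positions into $2m$ consecutive blocks of length $L$, and give
each block a direction. Let $\sigma$ be uniform among the permutations which are
monotone in the given direction on each block. It is uniform given its shape,
and hence so is $\sigma|_{[n]}$. Thus the law of $\sigma|_{[k]}$ is a mixture of
the $P_k^\lambda$, $\lambda\in\Z_n$. It is therefore enough to find such a
$\sigma$ and a randomised test on $\mathfrak S_k$ which accepts with probability
at most $1/2$ under every $Q_k^U$, and accepts $\sigma|_{[k]}$ with probability
at least $1/2+c_0\min(1,k^{3/2}/n)$.

In this proof the colours are the blocks. The colours $c_1,\dots,c_k$ of the
entries $1,\dots,k$ are drawn without replacement from an urn with $L$ balls of
each colour, and $\sigma|_{[k]}=\Phi(c_1,\dots,c_k)$.

{\it Reduction.} Take first one decreasing block followed by one increasing
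block, with $L=\lceil n/2\rceil$. Accept if $2$ and $3$ lie on opposite sides of
$1$. Under a paintbox their sides are independent and identically distributed
given $\xi_1$, so the test accepts with probability at most $1/2$. For $\sigma$
it accepts when $c_2\ne c_3$, which has probability
$L/(2L-1)\ge1/2+1/(2n)$. This settles the case of bounded $k$, and in particular
of bounded $n$. A test for one value of $k$ serves for all larger values. So we
may assume $k_0\le k\le n^{2/3}$, with $k_0$ a large absolute constant.

{\it The test.} Put $h=2\lfloor k/4\rfloor$. The entries $1,\dots,h$ cut the row
into $h+1$ gaps, some possibly empty. For $i<j$ let $\eta_{ij}=1$ if $i$
precedes $j$, and $\eta_{ij}=-1$ otherwise. For a gap with at least four
entries, let $i_1<i_2<i_3<i_4$ be the least four and put
$Y=-\eta_{i_1i_2}\eta_{i_3i_4}$. For any other gap let $Y$ be an independent
fair sign. Accept if the sum of these $h+1$ signs is positive. The number of
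signs is odd.

Under a paintbox, given $\xi_1,\dots,\xi_h$, the gap of an entry $j>h$ is a
function of $\xi_j$. Condition also on the gap of every such entry. The $\xi_j$
remain independent, and they are identically distributed within each gap. Hence
the signs $Y$ are independent. Each is either fair or minus the product of two
independent identically distributed signs, so its mean is at most $0$. The test
accepts with probability at most $1/2$.

{\it The urn.} Take $m=k$ and $L=\lceil n/(2k)\rceil$, so that
$\sqrt k/2\le L\le n/k$. Let the odd blocks increase and the even blocks
decrease, and group them into {\it pairs\/} $(2i-1,2i)$. An entry at most $h$ of
colour $2i-1$ cuts the row at the left end of its pair, and one of colour $2i$
cuts at the right end. Thus the later entries are sorted into gaps by colour,
each gap being fed by consecutive whole pairs, if by any. Among the colours
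feeding a gap, only the first and the last can occur in $c_1,\dots,c_h$.

Condition on $c_1,\dots,c_h$ and on the gap of every later entry. The colours in
different gaps are then independent samples without replacement, and so the
signs $Y$ are independent. Consider a gap with at least four entries. Let $n_c$
be the numbers of balls of its colours left after the first $h$ draws, let
$N=\sum n_c$, and let $e_c=\pm1$ be the direction of block $c$. We have
$$
\eta_{ij}={\rm sgn}(c_j-c_i)+e_{c_i}{\bf 1}(c_i=c_j).
$$
By exchangeability the antisymmetric first term contributes nothing to $\E\,Y$.
Using $(a)_2^2-(a)_4=(a)_2(4a-6)$, we find
\begin{equation}\label{bias}
\E\,Y=\frac{\sum_c(n_c)_2(4n_c-6)-\big(\sum_ce_c(n_c)_2\big)^2}{(N)_4}.
\end{equation}
Let $\cal F$ be the event that no colour occurs more than $\sqrt L$ times in
$c_1,\dots,c_h$. On $\cal F$, all terms of $\sum_ce_c(n_c)_2$ except the first
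and the last cancel, and the square in (\ref{bias}) is at most $4L^3$. The first
sum is at least $7L^3$ when $k_0$, and hence $L$, is large. Thus on $\cal F$ all
signs have nonnegative means. If the gap has at least four entries and is fed by
a single pair, then $N\le2L$ and
$$
\E\,Y\ge\vartheta:=\frac3{16L}.
$$
With $t=\lceil\sqrt L\,\rceil$, a union bound gives
$$
1-\prob({\cal F})\le2k\binom ht(2k)^{-t}\le\frac{8L^2}{t!}=o(1/L).
$$

Call a pair {\it good\/} if both its colours occur in $c_1,\dots,c_h$ and at
least four later entries have a colour from the pair. A good pair feeds a gap on
its own. As $k,L\to\infty$, the three counts involved converge to independent
Poisson variables with means $\frac14,\frac14,\frac12$. So for large $k_0$ each
pair is good with probability at least an absolute constant $\gamma>0$. There
are $k$ pairs, and hence with probability at least $\gamma/2$ at least
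$\gamma k/2$ of them are good.

{\it The majority.} Consider $h+1$ independent signs with nonnegative means, of
which $g\ge\gamma k/2$ have mean at least $\vartheta$. We claim that their sum
is positive with probability exceeding $1/2$ by $\gtrsim\vartheta\sqrt k$. By
monotonicity we may assume that these $g$ means equal $\vartheta$ and the others
vanish. Realise a sign of mean $\vartheta$ by forcing it to be $1$ with
probability $\vartheta$ and leaving it fair otherwise. Given that $W\ge1$ signs
are forced, the excess over $1/2$ is
$$
\tfrac12\,\prob(|T|<W\mid W)\gtrsim\min(1,W/\sqrt k),
$$
where $T$ is the sum of the $h+1-W$ fair signs. Since $W$ is binomial, the
Paley--Zygmund inequality gives $\prob(W>\E W/2)\gtrsim\min(1,\E W)$. The claim
follows, because $\E W=g\vartheta$ and $\vartheta\sqrt k\le1$.

Altogether the test accepts $\sigma|_{[k]}$ with probability at least
$1/2+\gamma'\sqrt k/L-o(1/L)$, for an absolute constant $\gamma'>0$. As
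$L\le n/k$, this proves the theorem once $k_0$ is large enough.
\end{proof}

Theorems \ref{upper} and \ref{lower} together give (\ref{summary}). In
particular, for $k=k(n)\ge3$ the error of the best uniform approximation tends
to zero if and only if $k=o(n^{2/3})$.

\section{Complements and open questions}

\subsection{The boundary and the Martin boundary}

Equip $\U$ with the larger of the two Hausdorff distances between the
complements in $[0,1]$ of the corresponding open sets. Let
$\iota_n(\lambda)\in\U$ be the paintbox of \cite[Definition 33]{GO}, in which
the run $\rho_c$ receives an interval of length $(|\rho_c|-1)/(n-1)$. We use the
following facts from \cite[Section 6]{GO}, none of which depends on \cite{JW}.
The space $\U$ is compact. The map $U\mapsto p_U$ is continuous and injective,
and its values are extreme solutions of (\ref{rec}). For the permutations
directed by $U$, almost surely $\iota_n(\zs(\Pi_n))\to U$.

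Let $p$ be any nonnegative solution of (\ref{rec}). By Corollary \ref{finite},
$$
\Big|p(\mu)-\int p_U(\mu)\,\mathfrak m_n(dU)\Big|\le C_0k^{3/2}/n,
\qquad\mu\in\Z_k .
$$
Every weak limit point of $(\mathfrak m_n)$ therefore represents $p$, and the
almost sure convergence just recalled makes the representing measure unique.
This is the theorem of Gnedin and Olshanski.

Next, a corner $t$ corresponds to the point $(t-1)/(n-1)$ in $\iota_n(\lambda)$,
and to $(t-1)/n$ or $t/n$ in $\kappa(\lambda)$. So these two paintboxes are at
distance at most $1/n$. By Theorem \ref{upper}, the kernels
$K(\cdot,\lambda_n)$, $\lambda_n\in\Z_n$, converge pointwise if and only if
$\iota_n(\lambda_n)$ converges to some $U$, and the limit is then $p_U$. This is
Tarrago's theorem.

\subsection{The role of the corners}

Although $\iota_n(\lambda)$ is close to $\kappa(\lambda)$, it cannot replace it
in Theorem \ref{upper}. Let $n=L^2$, let $\lambda$ consist of $L$ increasing
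rows of $L$ boxes separated by single descents, and take
$k=\lceil n^{3/5}\rceil$. Then $k^{3/2}/n\to0$. All the events below have
probability tending to one.

By Lemma \ref{spread}, $P_k^\lambda$ is the law of the relative order of the
entries in $k$ uniformly chosen boxes. Every row receives at least two of these
boxes, and then the permutation has no two consecutive descents. Under
$\iota_n(\lambda)$ the decreasing intervals have total length about $n^{-1/2}$,
so one of them receives an entry $j$ with $k/3<j\le2k/3$. Every increasing
interval receives both an entry at most $k/3$ and an entry larger than $2k/3$.
Then $j$ has a larger left neighbour and a smaller right neighbour. Hence
$\TV(P_k^\lambda,Q_k^{\iota_n(\lambda)})\to1$.

\subsection{Finer asymptotics}

We have made no attempt to optimise the constants in (\ref{summary}).

\begin{problem}
Does the minimax distance in (\ref{summary}) converge when $n\to\infty$ and
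$k^{3/2}/n$ tends to a positive limit? If so, which zigzags are extremal?
\end{problem}

\begin{problem}
Is $(k/n)\sqrt{\min(k,s)}$, truncated at $1$, the optimal order among the
zigzags with at most $s$ runs, for $s\ge2$ and $k\ge3$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BD} D.~Bayer and P.~Diaconis, Trailing the dovetail shuffle to its
lair, {\it Ann. Appl. Probab.} {\bf 2} (1992), 294--313.

\bibitem{DF} P.~Diaconis and D.~Freedman, Finite exchangeable sequences,
{\it Ann. Probab.} {\bf 8} (1980), 745--764.

\bibitem{ELR} R.~Ehrenborg, M.~Levin and M.~Readdy, A probabilistic approach to
the descent statistic, {\it J. Combin. Theory Ser. A} {\bf 98} (2002), 150--162.

\bibitem{GO} A.~Gnedin and G.~Olshanski, Coherent permutations with descent
statistic and the boundary problem for the graph of zigzag diagrams,
{\it Int. Math. Res. Not.} (2006), Art. ID 51968; arXiv:math/0508131.

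\bibitem{GNW} C.~Greene, A.~Nijenhuis and H.~S.~Wilf, A probabilistic proof of a
formula for the number of Young tableaux of a given shape, {\it Adv. Math.}
{\bf 31} (1979), 104--109.

\bibitem{Harris} T.~E.~Harris, A lower bound for the critical probability in a
certain percolation process, {\it Proc. Cambridge Philos. Soc.} {\bf 56} (1960),
13--20.

\bibitem{JW} S.~Jacka and J.~Warren, Random orderings of the integers and card
shuffling, {\it Stochastic Process. Appl.} {\bf 117} (2007), 708--719.

\bibitem{Saf} N.~A.~Safonkin, Semifinite harmonic functions on the zigzag graph,
{\it Funct. Anal. Appl.} {\bf 56} (2022).

\bibitem{Stam} A.~J.~Stam, Distance between sampling with and without
replacement, {\it Statist. Neerlandica} {\bf 32} (1978), 81--91.

\bibitem{T} P.~Tarrago, Zigzag diagrams and Martin boundary, {\it Ann. Probab.}
{\bf 46} (2018), 2562--2620.

\bibitem{T2} P.~Tarrago, Sawtooth models and asymptotic independence in large
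compositions, arXiv:1501.06596.

\bibitem{Zh} S.~Zhang, Recursive paintboxes and the Martin boundary of the
Hoffman rooted-tree graph, arXiv:2609.30135.

\end{thebibliography}

\end{document}
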